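\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the product formula for the dynamical degrees
of meromorphic maps preserving a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a dominant meromorphic self-map of a compact K\"ahler manifold
preserves a meromorphic fibration, a formula of Dinh, Nguy\^en and Truong
gives its dynamical degrees from those on the base and those relative to
the fibration. We prove this formula without using currents. The normalized
degrees of the iterates are submultiplicative with a constant independent
of the K\"ahler form. We may therefore shrink the fibers, and the formula is
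then read off from the lowest coefficient of a polynomial.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37F80, 32H50 (primary), 32Q15, 14C17 (secondary).

\section{Introduction}\label{section_intro}

Let $(X,\omega_X)$ be a connected compact K\"ahler manifold of dimension
$k$. Let $f:X\to X$ be a meromorphic map which is {\it dominant}, in the
sense that its image has non-empty interior, and let $f^n$ be its $n$-th
iterate. For $0\leq p\leq k$, put
$$\lambda_p(f^n):=\int_X (f^n)^*(\omega_X^p)\wedge\omega_X^{k-p}
\qquad\text{and}\qquad
d_p(f):=\lim_{n\to\infty}\lambda_p(f^n)^{1/n}.$$
Here and below, integrals are taken over a dense Zariski open set on which
the maps involved are holomorphic. The limit $d_p(f)$, whose existence is
due to Dinh and Sibony \cite{DS04,DS05}, is the {\it dynamical degree of
order $p$} of $f$.

Suppose now that $f$ preserves a fibration. This means that we are given a
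connected compact K\"ahler manifold $(Y,\omega_Y)$ of dimension $l\leq k$
and dominant meromorphic maps $\pi:X\to Y$ and $g:Y\to Y$ with
$\pi\circ f=g\circ\pi$. The fibers of $\pi$ may be singular or
disconnected. For $0\leq q\leq k-l$, Dinh and Nguy\^en \cite{DN11} defined
the {\it relative dynamical degree} $d_q(f|\pi)$ by
$$\lambda_q(f^n|\pi):=\int_X (f^n)^*(\omega_X^q)\wedge\omega_X^{k-l-q}
\wedge\pi^*(\omega_Y^l),\qquad
d_q(f|\pi):=\lim_{n\to\infty}\lambda_q(f^n|\pi)^{1/n}.$$
The existence of all these limits, and their independence of the K\"ahler
forms and of the bi-meromorphic models, will be proved again along the way.
Our purpose is to give a short proof of the following product formula,
which is the main result of \cite{DNT}.

\begin{theorem}[Dinh--Nguy\^en--Truong]\label{th_main}
Let $f:X\to X$, $g:Y\to Y$ and $\pi:X\to Y$ be dominant meromorphic maps
with $\pi\circ f=g\circ\pi$, where $X$ and $Y$ are compact K\"ahler
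manifolds of dimensions $k\geq l$. Then for $0\leq p\leq k$,
$$d_p(f)=\max_{\max\{0,p-k+l\}\leq j\leq\min\{p,l\}}
d_j(g)\,d_{p-j}(f|\pi).$$
\end{theorem}

The proof also gives a bound from each single iterate.

\begin{corollary}\label{cor_finite}
Scale the K\"ahler forms so that $\int_Y\omega_Y^l=1$ and
$\int_X\omega_X^{k-l}\wedge\pi^*(\omega_Y^l)=1$. Then for every $n\geq1$,
with $j$ in the same range as above,
$$d_p(f)^n\leq 2^{p(k-p)}\max_j\lambda_j(g^n)\,\lambda_{p-j}(f^n|\pi).$$
\end{corollary}

Theorem \ref{th_main} was first obtained for projective manifolds in
\cite{DN11}. The difficult half is the upper bound for $d_p(f)$. In
\cite{DN11} and \cite{DNT} it takes two steps. One first dominates a
positive closed current by a combination of the classes of
$\pi^*(\omega_Y^j)\wedge\omega_X^{p-j}$ with controlled coefficients. In the
K\"ahler case, this requires a regularization of currents adapted to $\pi$
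and built on a blow-up of $X\times X$. One then derives a triangular system
of recursive inequalities between mixed degrees and estimates its
solutions. Truong \cite{Truong} and Dang \cite{Dang} carried out this plan
for projective varieties in any characteristic, using respectively Chow's
moving lemma and Siu's inequality for the first step.

Recently, Abboud and Xie \cite{AX} extended the formula to twisted rational
maps, with a proof that they present as more elementary than Truong's.
Their setting is again projective, so it does not cover Theorem
\ref{th_main}. We know their argument only from the description in their
introduction, and we claim no priority over it.

The proof below needs neither of the two steps. It is modelled on a fact
of linear algebra. The spectral radius of a matrix is at most its operator
norm for {\it every} choice of norm, and for a block triangular matrix, a
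rescaling of the norm makes the off-diagonal block as small as we wish. In
our situation, $d_p(f)^n$ is at most $2^{p(k-p)}$ times the normalized
degree of $f^n$ with respect to {\it every} K\"ahler form. We apply this to
$\pi^*(\omega_Y)+\epsilon\omega_X$ and let $\epsilon$ tend to $0$ while $n$
stays fixed. Only the products $\lambda_j(g^n)\lambda_{p-j}(f^n|\pi)$
survive.

The tools themselves are known. The uniform constant comes from the reverse
Khovanskii--Teissier inequality of Xiao, Popovici and Lehmann--Xiao
\cite{Xiao,Popovici,LX}. Its use to prove the submultiplicativity of degrees
is due to Dang \cite{Dang}, after Boucksom, Favre and Jonsson \cite{BFJ};
see also Jiang and Li \cite{JL}. The degeneration above is the usual
adiabatic limit of K\"ahler geometry. What we add is the observation that
the two together give the product formula at once.

The paper is arranged as follows. Section \ref{section_forms} contains two
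lemmas on integrals of semi-positive forms. Section \ref{section_proofs}
contains the uniform bound for dynamical degrees, followed by the proofs of
the theorem and of its corollary. Apart from textbook facts, we quote only
resolution of singularities and the classical Khovanskii--Teissier
inequality.

\section{Calculus on semi-positive forms}\label{section_forms}

In this section we set up a class of forms which is stable under
meromorphic pull-back, and we prove the two properties of it that we need.
All manifolds are connected, and we omit the sign $\wedge$. Here are the two
quoted results.

\medskip\noindent
{\bf (R)} (Hironaka, see \cite{Wlodarczyk}; Blanchard \cite{Blanchard}.)
{\it Given finitely many meromorphic maps $h_i$ from $X$ to compact
K\"ahler manifolds, there are a compact K\"ahler manifold $X'$ and a
holomorphic bi-meromorphic map $\sigma:X'\to X$ such that all
$h_i\circ\sigma$ are holomorphic.}

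\medskip\noindent
{\bf (KT)} (Khovanskii--Teissier inequality, or mixed Hodge index theorem;
see \cite{Gromov,DN06}.) {\it On a compact K\"ahler manifold of dimension
$k\geq2$, let $\beta,\xi$ be K\"ahler forms and let $\Theta$ be a product of
$k-2$ K\"ahler forms. Then}
$$\int\beta^2\Theta\cdot\int\xi^2\Theta\leq\Big(\int\beta\xi\Theta\Big)^2.$$

Call a $(1,1)$-form on $X$ {\it admissible} if it equals $h^*(\omega_Z)$
for some meromorphic map $h$ from $X$ to a compact K\"ahler manifold
$(Z,\omega_Z)$. We regard it only as a smooth form on a dense Zariski open
set, which we are free to shrink. We call it {\it non-degenerate} if it is
positive definite on such a set.

Admissible forms are stable under multiplication by positive constants,
under sums (take the product of the targets), and under pull-back by
dominant meromorphic maps. With our convention, pull-back commutes with
products, and $(f^r)^*(f^n)^*=(f^{n+r})^*$. Since $f$ is locally
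biholomorphic on a dense Zariski open set, $f^*$ preserves non-degeneracy.

By (R), finitely many admissible forms lift simultaneously to smooth closed
semi-positive forms on some $X'$. So if $\Psi$ is a product of $k$
admissible forms, then $\int_X\Psi$ is finite and non-negative, and it can
be computed on $X'$. Moreover, if $\deg f$ is the number of points in a
generic fiber of $f$, a change of variables gives
\begin{equation}\label{eq_change}
\int_X f^*(\Psi)=\deg f\int_X\Psi.
\end{equation}

The first lemma is the reverse Khovanskii--Teissier inequality. With this
constant, and as a consequence of (KT), it is due to Hu and Xiao \cite{HX},
who rely on Br\"and\'en and Huh \cite{BH}. We give their argument in a
condensed form.

\begin{lemma}\label{lem_reverse}
Let $0\leq q\leq m\leq k$. Let $\alpha,\beta,\gamma$ be admissible forms on
$X$ and let $\Omega$ be a product of $k-m$ admissible forms. Then
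$$\int_X\beta^m\Omega\cdot\int_X\alpha^q\gamma^{m-q}\Omega
\;\leq\;2^{q(m-q)}\int_X\alpha^q\beta^{m-q}\Omega\cdot
\int_X\beta^q\gamma^{m-q}\Omega.$$
\end{lemma}

\begin{proof}
Lift $\alpha,\beta,\gamma$ and the factors of $\Omega$ to $X'$, and add to
each of them a small multiple of a K\"ahler form. By continuity, we may
thus assume that they are all K\"ahler. For $i,j\geq0$ with $i+j\leq m$, put
$$a_{i,j}:=\int\alpha^i\gamma^j\beta^{m-i-j}\Omega>0.$$
When $i+j\leq m-2$, consider
$$\Theta:=\alpha^i\gamma^j\beta^{m-2-i-j}\Omega\qquad\text{and}\qquad
\xi:=\frac{\alpha}{a_{i+1,j}}+\frac{\gamma}{a_{i,j+1}}.$$
Keeping only the cross term of $\xi^2$, we have
$$\int\beta^2\Theta=a_{i,j},\qquad
\int\xi^2\Theta\geq\frac{2\,a_{i+1,j+1}}{a_{i+1,j}\,a_{i,j+1}},\qquad
\int\beta\xi\Theta=2.$$
Hence (KT) gives
$$\frac{a_{i,j}\,a_{i+1,j+1}}{a_{i+1,j}\,a_{i,j+1}}\leq2.$$
Multiply these inequalities over $0\leq i<q$ and $0\leq j<m-q$. The product
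telescopes, and we obtain
$a_{0,0}\,a_{q,m-q}\leq2^{q(m-q)}a_{q,0}\,a_{0,m-q}$, which is the
assertion.
\end{proof}

From now on, we scale $\omega_Y$ so that $\int_Y\omega_Y^l=1$. This has no
effect on the limits in Section \ref{section_intro}. We also write
$$m:=k-l,\qquad\omega:=\omega_X,\qquad\eta:=\pi^*(\omega_Y).$$
The second lemma is a standard cohomological remark; compare
\cite[Lemma 3.2]{DN11}.

\begin{lemma}\label{lem_base}
Let $\mu$ be a product of $l$ admissible forms on $Y$ and let $\Phi$ be a
product of $m$ admissible forms on $X$. Then
$$\int_X\Phi\,\pi^*(\mu)=\int_Y\mu\cdot\int_X\Phi\,\eta^l.$$
\end{lemma}

\begin{proof}
Put $c:=\int_Y\mu$. By (R), choose $\tau:Y'\to Y$ such that $\tau^*(\mu)$
is smooth. Then choose $\sigma:X'\to X$ such that $\sigma^*(\Phi)$ is smooth
and $\pi':=\tau^{-1}\circ\pi\circ\sigma$ is holomorphic. The smooth form
$\nu:=\tau^*(\mu-c\,\omega_Y^l)$ has top degree and integral $0$ on the
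connected manifold $Y'$, so it is exact. Since $\sigma^*(\Phi)$ is closed,
Stokes' theorem gives $\int_{X'}\sigma^*(\Phi)\,\pi'^*(\nu)=0$. This is the
desired identity.
\end{proof}

\section{Proofs of the main results}\label{section_proofs}

We begin with the uniform bound for dynamical degrees. For an admissible
form $\theta$ on $X$, write $\theta_n:=(f^n)^*(\theta)$. Fix
$0\leq q\leq m$. For non-degenerate admissible forms $\alpha,\beta$, define
$$D(\alpha,\beta):=2^{q(m-q)}\,
\frac{\int_X\alpha^q\beta^{m-q}\eta^l}{\int_X\beta^m\eta^l}.$$
Both integrals are positive, because $\eta$ is semi-positive of rank $l$ at
a generic point.

\begin{proposition}\label{prop_inf}
The limit $d_q(f|\pi)$ exists, and for every non-degenerate admissible form
$\theta$ we have
$$d_q(f|\pi)=\lim_{n\to\infty}D(\theta_n,\theta)^{1/n}
=\inf_{n\geq1}D(\theta_n,\theta)^{1/n}.$$
\end{proposition}

\begin{proof}
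The function $D$ has the two properties
\begin{equation}\label{eq_triangle}
D(\alpha,\gamma)\leq D(\alpha,\beta)\,D(\beta,\gamma)
\qquad\text{and}\qquad
D(f^*\alpha,f^*\beta)=D(\alpha,\beta).
\end{equation}
The first one is Lemma \ref{lem_reverse} with $\Omega=\eta^l$. For the
second, let $\Phi$ be a product of $m$ admissible forms. By
(\ref{eq_change}), the identity $f^*(\eta^l)=\pi^*g^*(\omega_Y^l)$ and Lemma
\ref{lem_base},
$$\deg f\int_X\Phi\,\eta^l=\int_Xf^*(\Phi)\,\pi^*g^*(\omega_Y^l)
=\deg g\int_Xf^*(\Phi)\,\eta^l.$$
So $f^*$ multiplies the numerator and the denominator of $D$ by the same
number.

It follows from (\ref{eq_triangle}) that
$$D(\theta_{n+r},\theta)\leq D(\theta_{n+r},\theta_r)\,D(\theta_r,\theta)
=D(\theta_n,\theta)\,D(\theta_r,\theta).$$
By Fekete's lemma, $D(\theta_n,\theta)^{1/n}$ converges to its infimum. If
$\theta'$ is another non-degenerate admissible form, (\ref{eq_triangle})
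also gives
$$D(\theta_n,\theta)\leq
D(\theta_n,\theta'_n)\,D(\theta'_n,\theta')\,D(\theta',\theta)
=D(\theta,\theta')\,D(\theta'_n,\theta')\,D(\theta',\theta).$$
By symmetry, the limit is the same for $\theta$ and $\theta'$. Finally,
$D(\omega_n,\omega)$ is a positive constant times $\lambda_q(f^n|\pi)$.
\end{proof}

A K\"ahler form on any bi-meromorphic model of $X$ defines a
non-degenerate admissible form on $X$. By Lemma \ref{lem_base}, a change of
$\omega_Y$ or of the model of $Y$ only multiplies $\lambda_q(f^n|\pi)$ by a
constant. Hence $d_q(f|\pi)$ depends on none of these choices. In
particular, it agrees with the degree defined in \cite{DNT} on a model where
$\pi$ is holomorphic.

We may apply the proposition with a point as the base, both to $f$ and to
$g$. This shows that the limits $d_p(f)$ and $d_j(g)$ exist. It also shows
that for {\it every} non-degenerate admissible form $\theta$ on $X$ and
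{\it every} $n\geq1$,
\begin{equation}\label{eq_key}
d_p(f)^n\leq2^{p(k-p)}\,\frac{\int_X\theta_n^p\,\theta^{k-p}}{\int_X\theta^k},
\qquad\text{while}\qquad
d_p(f)=\lim_{r\to\infty}\Big(\int_X\theta_r^p\,\theta^{k-p}\Big)^{1/r}.
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{th_main}.}
For $\epsilon>0$, the form $\theta:=\eta+\epsilon\omega$ is admissible and
non-degenerate. For $n\geq0$, put
$P_n(\epsilon):=\int_X\theta_n^p\,\theta^{k-p}$. The binomial formula gives
$$P_n(\epsilon)=\sum_{j=0}^p\sum_{i=0}^{k-p}\binom pj\binom{k-p}i\,
\epsilon^{k-i-j}\int_X\eta_n^j\,\eta^i\,\omega_n^{p-j}\,\omega^{k-p-i}.$$
This is a polynomial in $\epsilon$ with non-negative coefficients. Since
$\pi\circ f^n=g^n\circ\pi$, we have
$$\eta_n^j\,\eta^i=\pi^*\big((g^n)^*(\omega_Y^j)\,\omega_Y^i\big).$$
This form vanishes when $i+j>l$, because $\dim Y=l$. When $i+j=l$, Lemma
\ref{lem_base} shows that the corresponding integral in $P_n(\epsilon)$
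equals $\lambda_j(g^n)\lambda_{p-j}(f^n|\pi)$. Therefore, $P_n(\epsilon)$ is
divisible by $\epsilon^m$, and the coefficient of $\epsilon^m$ is
$$S_n:=\sum_{\max\{0,p-k+l\}\leq j\leq\min\{p,l\}}
\binom pj\binom{k-p}{l-j}\lambda_j(g^n)\,\lambda_{p-j}(f^n|\pi)>0.$$

The inequality in (\ref{eq_key}) reads
$d_p(f)^n\leq2^{p(k-p)}P_n(\epsilon)/P_0(\epsilon)$. We keep $n$ fixed and
let $\epsilon\to0$, so that the quotient tends to $S_n/S_0$. We also have
$S_n\leq P_n(1)$, since the coefficients of $P_n$ are non-negative. Thus
\begin{equation}\label{eq_squeeze}
2^{-p(k-p)}S_0\,d_p(f)^n\leq S_n\leq P_n(1).
\end{equation}
By the limit in (\ref{eq_key}) for $\theta=\eta+\omega$, we have
$P_n(1)^{1/n}\to d_p(f)$. Hence $S_n^{1/n}\to d_p(f)$. On the other hand,
the definition of $S_n$ shows that
$S_n^{1/n}\to\max_jd_j(g)\,d_{p-j}(f|\pi)$. The theorem follows.
\hfill$\square$

\bigskip\noindent
{\bf Proof of Corollary \ref{cor_finite}.}
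With the given normalization, $\lambda_j(g^0)=\lambda_{p-j}(f^0|\pi)=1$. So
$S_n/S_0$ is a weighted mean of the numbers
$\lambda_j(g^n)\lambda_{p-j}(f^n|\pi)$, and it is at most the largest of
them. We conclude by the first inequality in (\ref{eq_squeeze}).
\hfill$\square$

\end{document}
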